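\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The sharp vanishing order of the potential at blow up points of higher order critical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n$ and $\sigma$, we find the largest order to which a nonnegative potential must vanish at a blow up point of $(-\Delta)^\sigma u-au=u^{(n+2\sigma)/(n-2\sigma)}$, or of the associated local integral equation. For $\sigma=1$ this order is $n-4$ if $n\le14$, $7$ if $15\le n\le17$, and $3$ if $n\ge18$. For $\sigma\ge2$ the only sign condition needed is $-\Delta u\ge0$, and we also find the sharp order when no sign condition is imposed.
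\end{abstract}

\noindent{\bf Key words:} Higher order equations, Compactness, Blow up analysis, Critical dimension.

\noindent{\bf Mathematics Subject Classification (2020)}\quad 35B44, 35G20, 35J61

\section{Introduction}

We are concerned with local a priori bounds for nonnegative solutions of
\begin{equation}\label{pde}
(-\Delta)^\sigma u-a(x)u=u^p\quad\text{in }B_3\subset\R^n,\qquad p=\frac{n+2\sigma}{n-2\sigma},
\end{equation}
where $1\le\sigma<n/2$ is an integer and $a\ge0$ is smooth. When $a\equiv0$, the standard bubbles show that there is no such bound. The question is how degenerate a zero of $a$ must be for blow up to occur there.

For second order equations on manifolds, compactness for potentials below the conformal one goes back to Li-Zhu \cite{LZ} and Druet \cite{D}. The case $0<\sigma<1$ was treated by Niu-Peng-Xiong \cite{NPX}. The closest work is that of Niu-Tang-Zhou \cite{NTZ}. Assuming $(-\Delta)^ju\ge0$ for $1\le j\le\sigma-1$, they obtained compactness for \eqref{pde} if $a>0$ and $n\ge4\sigma$, or if $\Delta a>0$ at the zeros of $a$ and $n\ge4\sigma+2$. They left open whether higher derivatives of $a$ vanish at blow up points. A version on the Heisenberg group, again up to second derivatives, is in \cite{QTZZ}. For polyharmonic equations under an energy bound, see Carletti-Premoselli \cite{CP}.

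The question is modeled on Schoen's Weyl vanishing conjecture for the Yamabe equation. That conjecture holds for $n\le24$ by Khuri-Marques-Schoen \cite{KMS} and fails for $n\ge25$ by Marques \cite{M}. The sharp order for $n\ge25$ was recently found by Gong-Li-Matos \cite{GLM}. For \eqref{pde}, a bubble of width $\e$ at a zero of order $k$ contributes $\e^{k+2\sigma}$ to the Pohozaev identity, against boundary terms of size $\e^{n-2\sigma}$. So the analogous conjecture is that $a$ vanishes up to order $n-4\sigma$. We show that this is true in low dimensions and false in high dimensions.

For real $0<\sigma<n/2$ and integers $m\ge0$, put
\[
D_m=\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}\prod_{l=0}^{j-1}\frac{n-2\sigma-m+l}{n+2l}.
\]
Let $m_*$ be the least $m\ge1$ with $4m<n-4\sigma$ and $D_m\le0$, and let $m_*=\infty$ if there is none. Define
\[
\kappa=\kappa(n,\sigma)=\min\{\lfloor n-4\sigma\rfloor,\ 4m_*-1\}.
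\]
With $n_1=2(\sigma+2)(2\sigma+1)$, one computes
\[
D_0=\frac{2\sigma}n,\qquad D_1=\frac{n_1-n}{n(n+2)},\qquad
D_2=\frac{(2\sigma+4)\big((2\sigma+2)(2\sigma+9)-3n\big)}{n(n+2)(n+4)}.
\]
Thus $\kappa=3$ for all $n\ge n_1$. For $\sigma=2$, $D_3$ is positive at $n=21,22,23$ and negative at $n=24,25$. Hence
\[
\kappa(n,1)=\begin{cases}n-4,&n\le14,\\7,&15\le n\le17,\\3,&n\ge18,\end{cases}
\qquad
\kappa(n,2)=\begin{cases}n-8,&n\le23,\\11,&n=24,25,\\7,&26\le n\le39,\\3,&n\ge40.\end{cases}
\]

Our first result is the following. No energy bound is assumed.

\begin{theorem}\label{T1}
Let $1\le\sigma<n/2$ be an integer and let $u\in C^{2\sigma}(B_3)$ be a nonnegative solution of \eqref{pde} with $a\ge0$. Suppose that, for some integer $0\le k\le\kappa$,
\begin{equation}\label{nd}
\sum_{j=0}^k|\nabla^ja|\ge\theta>0\quad\text{on }\overline B_1.
\end{equation}
If either
\begin{enumerate}[(i)]
\item $-\Delta u\ge0$ in $B_3$ (which is automatic for $\sigma=1$), or
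\item $2k\le n-6\sigma+1$,
\end{enumerate}
then $\|u\|_{C^{2\sigma}(B_1)}\le C$, where $C$ depends only on $n,\sigma,\theta$ and $\|a\|_{C^{k+1}(B_3)}$.
\end{theorem}

The two cases of \cite[Theorem 1.1]{NTZ} correspond to $k=0$ and $k=2$ in (i).

As in Jin-Li-Xiong \cite{JLX} and in \cite{NTZ}, we work with an integral equation, in which $\sigma\in(0,n/2)$ may be any real number. Write
\[
\gamma=\frac{n-2\sigma}2,\qquad Ig(x)=(-\Delta)^{-\sigma}g(x)=c_{n,\sigma}\int_{\R^n}\frac{g(y)}{|x-y|^{2\gamma}}\,dy.
\]
For smooth $a\ge0$, consider nonnegative $u\in C(B_3)$ satisfying
\begin{equation}\label{ie}
u=I\big((au+u^p)\one_{B_3}\big)+h\quad\text{in }B_3,\qquad \|h\|_{C^2(B_{3/2})}\le A\inf_{B_{3/2}}u.
\end{equation}
The function $h$ may change sign. After multiplying $u,a,h$ by constants, this class contains the one in \cite[Theorem 1.2]{NTZ}, where $h\ge0$ satisfies a Harnack inequality and derivative bounds. Put $K=\max\{\kappa,0\}+1$.

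\begin{theorem}\label{T2}
Let $0<\sigma<n/2$ and let $u$ satisfy \eqref{ie}.
\begin{enumerate}[(i)]
\item If \eqref{nd} holds with $0\le k\le\kappa$, then $\|u\|_{C^1(B_1)}\le C(n,\sigma,A,\theta,\|a\|_{C^{k+1}(B_3)})$.
\item If $m_*=\infty$, then for every $a\ge0$,
\[
\sup_{B_1}u\cdot\inf_{B_{3/2}}u\le C(n,\sigma,A,\|a\|_{C^K(B_3)}).
\]
If in addition $h\ge0$ in $B_3$ and $\int_{B_3}a\ge\theta>0$, then $\|u\|_{C^1(B_1)}$ is bounded in terms of the same quantities and $\theta$.
\end{enumerate}
\end{theorem}

For $a\equiv0$ and $h>0$, this Schoen type Harnack inequality is due to Jin-Xiong \cite{JX}. We call $\bar x$ a blow up point of $\{u_i\}$ if $u_i(y_i)\to\infty$ for some $y_i\to\bar x$.

\begin{theorem}\label{T3}
Let $u_i$ satisfy \eqref{ie} with a fixed $A$ and potentials $a_i\to a$ in $C^K(B_3)$, and let $\bar x\in B_1$ be a blow up point. Then $\nabla^ja(\bar x)=0$ for $0\le j\le\kappa$. If $m_*=\infty$, then along a subsequence there are $x_i\to\bar x$ with $u_i(x_i)\to\infty$ and
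\[
|\nabla^ja_i(x_i)|\le Cu_i(x_i)^{-\frac{2(n-4\sigma-j)}{n-2\sigma}},\qquad 0\le j\le\kappa.
\]
\end{theorem}

A zero of finite order of a nonnegative function has even order. The next theorem therefore shows that these results are optimal for every $n$ and $\sigma$.

\begin{theorem}\label{T4}
\begin{enumerate}[(i)]
\item Let $0<\sigma<n/2$ and let $k$ be the least nonnegative even integer greater than $\kappa$. There are potentials $a_i\ge0$, converging in $C^\infty(\overline B_3)$ to $|x|^k$ times a positive smooth function, and positive solutions $u_i$ of \eqref{ie}, with a fixed $A$, that blow up at $0$. If $m_*=\infty$, then $a_i$ is independent of $i$. If $m_*<\infty$, then $h_i>0$. For integer $\sigma$, the $u_i$ solve \eqref{pde} and $(-\Delta)^ju_i>0$ for $1\le j\le\sigma-1$.
\item Let $2\le\sigma<n/2$ be an integer and let $k\ge0$ be even with $2k>n-6\sigma+1$. For $a=\delta|x|^k$ with a suitable $\delta>0$, there are positive solutions of \eqref{pde} that blow up at $0$.
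\end{enumerate}
\end{theorem}

For example, when $\sigma\ge2$, the bound for positive potentials holds without sign conditions if and only if $n\ge6\sigma-1$. The potentials in the examples with $m_*<\infty$ can also be taken independent of $i$, in the following sense.

\begin{theorem}\label{T5}
Suppose $m_*<\infty$ and $D_{m_*}<0$. There is a single smooth $a\ge0$, with a zero of order exactly $\kappa+3$ at $0$, which admits solutions as in Theorem \ref{T4}(i) blowing up at $0$. If $n\ge n_1+1$, or if $\sigma=1$ and $15\le n\le17$, the order can be taken to be $\kappa+1$.
\end{theorem}

So $\kappa$ is optimal even for a single potential when $m_*=\infty$, when $n\ge n_1+1$, and when $\sigma=1$, $n\ne18$. In the remaining cases, which are finitely many for each $\sigma$, we do not decide whether a potential independent of $i$ must vanish to a higher order.

As in \cite{KMS}, the critical dimension comes from the positivity of a form on Taylor polynomials. The obstacle noted in \cite{NTZ} is the lack of correctors, and we use none. The Pohozaev integrand is nonnegative outside the core of a bubble, so Fatou's lemma can replace the refined expansions. It also suffices to study an almost highest bubble, through a radius of influence in the spirit of Druet-Hebey \cite{DH}. The examples come from a Lyapunov-Schmidt reduction. For Theorem \ref{T5} we glue rescaled polynomials as Brendle \cite{B} and Marques \cite{M} did. The use of a leading term that is constant along the axis of concentration parallels \cite{GLM}.

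Section 2 contains the integral representation and Section 3 the algebra behind $\kappa$. Section 4 contains the blow up analysis and Section 5 the examples. The theorems are deduced in Section 6.

Throughout, $U=\bar c(1+|y|^2)^{-\gamma}$ is the solution of $U=I(U^p)$, and $U_{\xi,\e}=\e^{-\gamma}U((\cdot-\xi)/\e)$. We put $M=\int U^p$, so that $\bar c=c_{n,\sigma}M$. We fix a smooth, radially nonincreasing $\chi$ supported in $B_4$ and equal to $1$ on $B_3$.

\section{An integral representation in the integer order case}

\begin{definition}
Let $B=B_\rho(z)$. A pair $(u,a)$ with $0<u\in C(B)$ and $0\le a\in C^1(B)$ is $A$-admissible in $B$ if there are $f\ge0$ on $\R^n$ and $h\in C^2(B)$ such that, in $B$,
\[
u=If+h,\quad f=au+u^p,\quad \sum_{j=0}^2\rho^j|\nabla^jh|\le A\inf_Bu,\quad \rho^{2\sigma}(a+\rho|\nabla a|)\le A.
\]
\end{definition}

Admissibility passes to smaller balls with the same $f,h,A$. It is preserved by the rescaling
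\begin{equation}\label{scale}
(u,a)\mapsto\big(\e^\gamma u(x_0+\e\,\cdot),\ \e^{2\sigma}a(x_0+\e\,\cdot)\big),
\end{equation}
and it implies
\begin{equation}\label{mass}
If\le(1+A)u\ \text{ in }B,\qquad \int_{\R^n}(\rho+|y-z|)^{-2\gamma}f(y)\,dy\le C\inf_Bu.
\end{equation}
Nontrivial solutions of \eqref{ie} are admissible in $B_{3/2}$. Indeed, $\inf_{B_{3/2}}u=0$ would force $h=0$ there, and then $u\equiv0$.

\begin{lemma}\label{rep}
Let $\sigma$ be an integer and let $u\ge0$ solve the equation in \eqref{pde} in $B_{5\rho}(z)$, with $a\ge0$. Put $f=(au+u^p)\one_{B_{2\rho}(z)}$ and $h=u-If$. Then
\[
\rho^{-2\gamma}\int f+\sum_{j=0}^2\rho^j\|\nabla^jh\|_{L^\infty(B_\rho(z))}\le C\rho^{-n}\int_{B_{3\rho}(z)}u,
\]
with $C=C(n,\sigma)$. If $-\Delta u\ge-\Lambda$ with $\Lambda\ge0$, the right side is at most $C(\inf_{B_\rho(z)}u+\Lambda\rho^2)$.
\end{lemma}

\begin{proof}
Take $z=0$, $\rho=1$. Testing the equation with a cutoff gives $\int f\le C\int_{B_3}u$. Hence $h$ is polyharmonic in $B_2$ with $\|h\|_{L^1(B_2)}\le C\int_{B_3}u$, and interior estimates give the first claim. For the second, apply the mean value inequality on $B_4(x)\supset B_3$, $x\in B_1$, to the nonnegative superharmonic function $u+\Lambda(25-|\cdot|^2)/(2n)$.
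\end{proof}

\begin{lemma}\label{semi}
Every nonnegative solution of \eqref{pde} with $a\ge0$ satisfies $-\Delta u\ge-\Lambda$ in $B_2$, where $\Lambda=\Lambda(n,\sigma)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a cutoff in $B_3$ equal to $1$ on $B_{5/2}$. Testing with $\phi^n$ gives
\[
\int u^p\phi^n\le C\int u\phi^{n-2\sigma}\le C\Big(\int u^p\phi^n\Big)^{1/p},
\]
so $\int_{B_{5/2}}u\le C$. Now apply Lemma \ref{rep} with $\rho=1/10$, $z\in B_2$, and note that $If$ is superharmonic.
\end{proof}

\section{Polynomial potentials}

Let $\cD u=-\gamma u-y\cdot\nabla u$, so that $\cD U=\gamma U\frac{|y|^2-1}{|y|^2+1}$. For a polynomial $P\ge0$, put
\[
\cL(P)=\int_{\R^n}P\,U\,\cD U\,dy\in(-\infty,+\infty].
\]

\begin{lemma}\label{alg}
\begin{enumerate}[(i)]
\item Let $P\ge0$ be a nonzero polynomial. If $\deg P\ge n-4\sigma$, then $\cL(P)=\infty$. If $\deg P\le\kappa$, then $\cL(P)>0$.
\item If $m_*<\infty$, there is a monic $q$ of degree $m_*$ with $\cL(q(|y|^2)^2)\le0$. The inequality is strict if $D_{m_*}<0$.
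\end{enumerate}
\end{lemma}

\begin{proof}
With $\varpi(s)=s^{n/2-1}(1+s)^{-2\gamma-1}$ and some $c>0$, we have
\[
\cL(Q(|y|^2))=c\int_0^\infty Q(s)(s-1)\varpi(s)\,ds.
\]
Let $4m<n-4\sigma$. Then the moments of $\varpi$ of order at most $2m+1$ are finite. Consider the polynomials
\[
\Gamma_m(t)=\det\Big(\int_0^\infty s^{i+j}(s-t)\varpi\,ds\Big)_{0\le i,j\le m},\qquad
\pi_m(t)=\frac1{\varpi(t)}\frac{d^{m+1}}{dt^{m+1}}\big[t^{m+1}(1+t)^{m+1}\varpi(t)\big].
\]
Both have degree at most $m+1$ and are $\varpi$-orthogonal to all polynomials of degree at most $m$. For $\Gamma_m$ this is the determinant formula for orthogonal polynomials \cite[Section 2.2]{S}. For $\pi_m$ it follows by integrating by parts; the boundary terms vanish because $4m<n-4\sigma$. So the two are proportional. Both are positive at $0$, and Leibniz's rule gives $\pi_m(1)=2^{m+1}\pi_m(0)D_m$. Hence $\Gamma_m(1)$ has the sign of $D_m$.

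Up to a positive factor, $\Gamma_m(1)$ is the determinant of the form $q\mapsto\cL(q(|y|^2)^2)$ on polynomials of degree at most $m$. By Sylvester's criterion, this form is positive definite for $m<m_*$. Its minimum over monic $q$ of degree $m_*$ is $c\,\Gamma_{m_*}(1)/\Gamma_{m_*-1}(1)$. This proves (ii).

For (i), we may replace $P$ by its spherical mean $Q(|y|^2)$. This has the same degree, since the leading form of $P$ is nonnegative. The first claim follows from $4\gamma-n=n-4\sigma$. For the second we may assume $\deg P<n-4\sigma$. As $Q\ge0$ on $[0,\infty)$, factoring it shows that it is a sum of terms $q(s)^2$ and $sq(s)^2$ of degree at most $\deg Q$. Each $q$ satisfies $4\deg q\le\deg P<\min\{n-4\sigma,4m_*\}$. Since $s(s-1)\ge s-1$, every nonzero term contributes positively.
\end{proof}

\section{Analysis of blow up points}

In this section $0<\sigma<n/2$ is real. The first lemma is a variant of the local estimates in \cite{JLX}.

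\begin{lemma}\label{loc}
Let $(u,a)$ be $A$-admissible in $B_{2\rho}(z)$, with $\rho^\gamma u\le A$ there. Then, with $\alpha=\min\{\sigma,1/2\}$,
\[
\|u(z+\rho\,\cdot)\|_{C^{1,\alpha}(B_1)}\le C(n,\sigma,A)\inf_{B_{2\rho}(z)}u.
\]
\end{lemma}

\begin{proof}
Take $z=0$, $\rho=1$, and let $\iota=\inf_{B_2}u$. By \eqref{mass}, $\|u\|_{L^1(B_2)}\le C\iota$. Also by \eqref{mass}, for $1<s<t\le2$ the function $u-I(f\one_{B_t})$ has $C^2(B_s)$ norm at most $C(s,t)\iota$. In $B_2$ we have $f\le Cu$. Finitely many applications of Young's inequality on shrinking balls give $u\le C\iota$ in $B_{3/2}$. The operator $I$ raises local H\"older regularity by $\alpha$, and $\|f\|_{C^{0,s}}\le C\|u\|_{C^{0,s}}$ for $0<s\le1$. Finitely many further steps give the result.
\end{proof}

\begin{lemma}\label{weak}
Let $w_i=I\mu_i+g_i\ge0$ in $B_{R_i}$, $R_i\to\infty$, where the $\mu_i$ are nonnegative measures. Suppose
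\[
\int(1+|y|)^{-2\gamma}d\mu_i\le C,\qquad |g_i|\le C,\qquad \sup|\nabla g_i|\to0.
\]
Then along a subsequence $\mu_i\to\mu$ vaguely and $w_i\to I\mu+c$ in $L^1_{loc}(\R^n)$, where
\[
c=\lim_{R\to\infty}\lim_{i\to\infty}\Big[g_i+I\big((1-\chi(\cdot/R))\mu_i\big)\Big](0)\ge0.
\]
\end{lemma}

\begin{proof}
Let $R$ run through the integers and take a diagonal subsequence. For fixed $R$, $I(\chi(\cdot/R)\mu_i)\to I(\chi(\cdot/R)\mu)$ in $L^1_{loc}$. The function in square brackets is bounded in $B_R$ and has gradient $O(1/R)+o(1)$ there. This gives the convergence. The mean of $I\mu$ over $B_R$ is at most $C\int(R+|y|)^{-2\gamma}d\mu$, which tends to $0$. As $I\mu+c\ge0$, we get $c\ge0$.
\end{proof}

We shall study sequences such that, for some fixed $A$,
\begin{equation}\label{stand}
(u_i,a_i)\text{ is $A$-admissible in }B_{L_i},\quad L_i\to\infty,\quad u_i\le A,\quad u_i\to U\text{ in }C^1_{loc}(\R^n).
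\end{equation}

\begin{lemma}\label{bub}
Let $(u_i,a_i)$ be $A$-admissible in $B_{\rho_i}(z_i)$, with $u_i\le Au_i(z_i)$ there and $\rho_i^\gamma u_i(z_i)\to\infty$. Along a subsequence there are $\e_i\simeq u_i(z_i)^{-1/\gamma}$ and $x_i=z_i+O(\e_i)$ such that the pairs rescaled by \eqref{scale} at $(x_i,\e_i)$ satisfy \eqref{stand}, with $L_i=\rho_i/(2\e_i)$ and a larger $A$. In particular $\int f_i\ge c/u_i(z_i)$.
\end{lemma}

\begin{proof}
Rescale so that $z_i=0$ and $u_i(0)=1$. Then $a_i\to0$. By Lemma \ref{loc}, a subsequence of $u_i$ converges in $C^1_{loc}$ to some $v>0$. By \eqref{mass} and Lemma \ref{weak}, $v=I(v^p)+c$ with $c\ge0$. As $I(v^p)$ is finite, $c=0$. Every positive continuous solution of $v=I(v^p)$ on $\R^n$ is some $U_{\xi,\e}$, by Chen-Li-Ou \cite{CLO} and Li \cite{L}. A fixed translation and dilation finish the proof.
\end{proof}

The next lemma is a one-sided form of the Pohozaev identity in \cite{JLX,NTZ}.

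\begin{lemma}\label{poh}
If $(u,a)$ is admissible in $B_L$ and $0<s<L$, then
\begin{multline*}
\int_{B_s}au\,\cD u+\gamma c_{n,\sigma}\int_{B_s}\int_{B_s^c}\frac{|z|^2-|y|^2}{|y-z|^{2\gamma+2}}f(y)f(z)\,dz\,dy\\
+\int_{B_s}f\,(\gamma h+y\cdot\nabla h)\le\frac s{p+1}\int_{\partial B_s}u^{p+1}.
\end{multline*}
\end{lemma}

\begin{proof}
By Lemma \ref{loc}, $u\in C^1$. Let $\Phi(\lambda)=\int_{B_s}f(y)\lambda^\gamma u(\lambda y)\,dy$. Since $n/(p+1)=\gamma$, the divergence theorem gives
\[
\Phi'(1)=-\int_{B_s}au\,\cD u+\frac s{p+1}\int_{\partial B_s}u^{p+1}.
\]
On the other hand, $\lambda^\gamma If(\lambda y)=c_{n,\sigma}\int G_\lambda(y,z)f(z)\,dz$, where
\[
G_\lambda(y,z)=(\lambda|y|^2+\lambda^{-1}|z|^2-2y\cdot z)^{-\gamma}=G_{1/\lambda}(z,y).
\]
So the contribution of $B_s\times B_s$ cancels in $\Phi(\lambda)-\Phi(1/\lambda)$. If $\lambda>1$ and $|z|>|y|$, then $G_\lambda(y,z)>G_{1/\lambda}(y,z)$. Divide by $2\log\lambda$, let $\lambda\downarrow1$, and apply Fatou's lemma.
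\end{proof}

\begin{proposition}\label{main}
Assume \eqref{stand} and put $\omega_i=\sup_{B_2}a_i$. Suppose that either
\begin{enumerate}[(a)]
\item $\omega_i=o(L_i^{-2\gamma})$, or
\item $a_i/\omega_i$ converges locally uniformly to a polynomial $P$ with $\cL(P)>0$.
\end{enumerate}
Then, along a subsequence:
\begin{enumerate}[(i)]
\item $\inf_{B_{L_i}}u_i\le CL_i^{-2\gamma}$;
\item $\omega_i\le CL_i^{-2\gamma}$, and $\omega_i=o(L_i^{-2\gamma})$ if (b) holds with $\cL(P)=\infty$;
\item $I(f_i\one_{B_{s_i}^c})(0)+h_i(0)\le o(L_i^{-2\gamma})$ for $s_i=L_i^{1-\sigma/n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=\frac12\min\{1,\gamma\}$, and let $r_i$ be the largest $r\le L_i/8$ such that
\begin{equation}\label{infl}
|u_i-U|+|y|\,|\nabla(u_i-U)|\le\delta U\quad\text{in }B_r.
\end{equation}
Then $r_i\to\infty$ and $\inf_{B_{L_i}}u_i\le Cr_i^{-2\gamma}$. In particular,
\begin{equation}\label{hb}
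|h_i|+L_i|\nabla h_i|\le Cr_i^{-2\gamma}.
\end{equation}
For $2\le|y|\le r_i$ we have $\cD U\ge\frac35\gamma U$ and $|\cD u_i-\cD U|\le\frac12\gamma U$. So $\cD u_i>0$ there.

{\bf Step 1.} Let $s_i\le r_i$ satisfy $s_i=o(L_i)$ and $s_i^{-n}=o(r_i^{-2\gamma})$. Put
\[
X_i=\int_{B_{s_i}}a_iu_i\,\cD u_i,\qquad T_i=I(f_i\one_{B_{s_i}^c})(0).
\]
In case (a), $X_i\ge-C\omega_i$. In case (b), uniform convergence in $B_2$ and Fatou's lemma outside $B_2$ give
\begin{equation}\label{fatou}
\liminf X_i/\omega_i\ge\cL(P)>0.
\end{equation}
In both cases $X_i\ge-o(L_i^{-2\gamma})$.

Since $\int_{B_{s_i}}a_iu_i\le C(s_i/L_i)^{2\sigma}$, dominated convergence gives $\int_{B_{s_i}}f_i\to M$. Apply Lemma \ref{poh} with $s=s_i$. The right side is $O(s_i^{-n})$. By \eqref{hb}, the term containing $h_i$ equals $\gamma Mh_i(0)+o(r_i^{-2\gamma})$. Restricting $y$ to large fixed balls shows that the double integral term is at least $\gamma(M-o(1))T_i$. It follows first that $T_i=O(r_i^{-2\gamma})$, and then that
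\begin{equation}\label{bal}
X_i+\gamma M\big(T_i+h_i(0)\big)\le o(r_i^{-2\gamma}).
\end{equation}

{\bf Step 2.} We claim that $\liminf r_i/L_i>0$. Suppose that $r_i=o(L_i)$ along a subsequence. Put
\[
w_i(x)=r_i^{2\gamma}u_i(r_ix),\qquad d\mu_i=r_i^nf_i(r_ix)\,dx,\qquad g_i(x)=r_i^{2\gamma}h_i(r_ix).
\]
Then $w_i=I\mu_i+g_i$, and $w_i\le C$ on $\partial B_1$. By \eqref{mass} and \eqref{hb}, Lemma \ref{weak} applies. Step 1 with $s_i=r_i$ shows that $\mu_i\one_{B_1}$ tends to the point mass $M$ at $0$. Let $\nu$ be the vague limit of $\mu_i\one_{B_1^c}$, along a subsequence. Then
\[
w_i\to\bar c|x|^{-2\gamma}+I\nu+c\ \text{ in }L^1_{loc},\qquad r_i^{2\gamma}\big(T_i+h_i(0)\big)\to I\nu(0)+c,
\]
with $c\ge0$. By \eqref{bal}, $I\nu(0)+c\le0$. Hence $\nu=0$ and $c=0$.

In particular $\int_{\Omega_i}f_i\to0$, where $\Omega_i=\{r_i/4<|y|<4r_i\}$. Since $u_i\le A$, also $\int_{\Omega_i}u_i^{p+1}\to0$. Let $d=\operatorname{dist}(\cdot,\partial\Omega_i)$, and let $z_i$ maximize $d^\gamma u_i$ in $\Omega_i$. Suppose the maximum tends to infinity along a subsequence, and put $\ell_i=u_i(z_i)^{-1/\gamma}$. Then $B_{2\ell_i}(z_i)\subset\Omega_i$, and $u_i\le2^\gamma u_i(z_i)$ in this ball. Lemma \ref{loc} gives $u_i\ge C^{-1}u_i(z_i)$ there. Thus $\int_{\Omega_i}u_i^{p+1}\ge C^{-1}$, which is impossible.

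So $r_i^\gamma u_i\le C$ for $r_i/2\le|y|\le3r_i/2$. By Lemma \ref{loc}, $w_i$ is bounded in $C^{1,\alpha}$ near $\partial B_1$. It therefore converges to $\bar c|x|^{-2\gamma}$ in $C^1$ there, as does $r_i^{2\gamma}U(r_ix)$. Thus \eqref{infl} is strict on $\partial B_{r_i}$ for large $i$. This contradicts the maximality of $r_i$.

{\bf Step 3.} The claim gives (i), and it allows $s_i=L_i^{1-\sigma/n}$ in Step 1. Then \eqref{bal} gives (iii). As $T_i\ge0$, \eqref{bal} and \eqref{hb} give $X_i\le CL_i^{-2\gamma}$. Together with \eqref{fatou}, this proves (ii).
\end{proof}

\section{Blow up local solutions}

Write $W=U_{\xi,\e}$, $Z_0=\e\partial_\e W$, and $Z_l=\e\partial_{\xi_l}W$ for $1\le l\le n$. Note that $|Z_l|\le\gamma W$ and
\begin{equation}\label{mom}
\int W^p=M\e^\gamma,\qquad p\int W^{p-1}Z_0=\gamma M\e^\gamma.
\end{equation}

\begin{lemma}\label{red}
There are positive $\beta_0,c_0,C$, depending only on $n,\sigma$, with the following property. Let $\cR(x,s)$ be continuous for $W(x)/2\le s\le3W(x)/2$, and suppose
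\[
|\cR(x,s)|\le b(x)W(x),\qquad|\cR(x,s)-\cR(x,s')|\le b(x)|s-s'|,
\]
where $b\ge0$ is bounded, has compact support, and satisfies $\beta:=\|Ib\|_\infty\le\beta_0$. Then there are a continuous $w$ and $\lambda\in\R^{n+1}$ such that
\[
w=I\Big(w^p+\cR(\cdot,w)-W^{p-1}\sum_{l=0}^n\lambda_lZ_l\Big),\qquad|w-W|\le C\beta W,
\]
\begin{equation}\label{lam}
\Big|c_0\lambda_l-\int\cR(\cdot,W)Z_l\Big|\le CE,\qquad E:=\int bW\,I(bW).
\end{equation}
Moreover $I(bW)\le C\beta W$. If $\xi,\e,\cR$ depend continuously on parameters, so does $\lambda$. If $\cR$ is radial about $\xi$, then $\lambda_1=\dots=\lambda_n=0$.
\end{lemma}

\begin{proof}
The inequality $W(y)/W(x)\le C(1+|x-y|^{2\gamma}|y-\xi|^{-2\gamma})$ gives $I(bW)\le C\beta W$. By scaling, take $W=U$. Stereographic projection identifies $U^{p+1}dy$ with a multiple of the surface measure of $\mathbb S^n$; the norms below refer to this measure.

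The operator $T\phi=U^{-1}I(U^p\phi)$ has kernel $c|\zeta-\zeta'|^{-2\gamma}$ on $\mathbb S^n$, and it is compact on $L^2$ and on $L^\infty$. By the Funk-Hecke formula (see \cite{FL}), its eigenvalue on spherical harmonics of degree $j$ is $\prod_{l<j}\frac{\gamma+l}{n-\gamma+l}$. So $T1=1$ and $0\le T\le1$ on $L^2$, and the eigenvalue is $1/p$ only for $j=1$. The functions $Z_l/U$ are $\gamma$ times the coordinate functions on $\mathbb S^n$. Let $\Pi$ be the orthogonal projection onto their span. Then $1-pT$ is invertible on $\ker\Pi$, both in $L^2$ and in $L^\infty$.

Put $w=U(1+v)$, $V=bU^{1-p}$, and
\[
N(v)=(1+v)^p-1-pv,\qquad S(v)=U^{-p}\cR(\cdot,U(1+v)).
\]
It suffices to solve
\[
v=(1-pT)^{-1}(1-\Pi)T\big(N(v)+S(v)\big),\qquad \ell:=\sum\lambda_lZ_l/U=\Pi\big(N(v)+S(v)\big).
\]
We have $|S(v)|\le V$, $|S(v)-S(v')|\le V|v-v'|$, and $\|TV\|_\infty\le C\beta$. So the first equation is a contraction on a ball $\|v\|_\infty\le C\beta$. Continuity in parameters and the symmetry statement follow.

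Next, $\|TV\|_2^2\le\langle V,TV\rangle=E$, and $\|v\|_2\le C\|TV\|_2+C\beta\|v\|_2$. As $\|V\|_1=\|TV\|_1$, we obtain
\[
\|v\|_2+\|V\|_1+\|\ell\|_\infty\le CE^{1/2}.
\]
The identity $v=T(pv+N+S-\ell)$ gives $|v|\le CT|v|+TV+\|\ell\|_\infty$. Hence
\[
\|Vv\|_1\le C\|TV\|_2\|v\|_2+E+\|V\|_1\|\ell\|_\infty\le CE.
\]
Thus $\ell=\Pi S(0)+O(E)$, which is \eqref{lam}.
\end{proof}

We must arrange that $\lambda=0$. In Propositions \ref{E1}, \ref{E2} and \ref{E4} this produces, for a sequence $\e\to0$, functions of the form
\begin{equation}\label{form}
\begin{gathered}
u=If-\tau,\qquad 0\le f\le C(W\one_{B_4}+W^p),\qquad|\tau|\le C\e^\gamma,\\
f=au+u^p\quad\text{and}\quad u\ge W/4\quad\text{in }B_3,
\end{gathered}
\end{equation}
where $\tau$ is a constant and the centers of the bubbles $W$ tend to $0$. In Propositions \ref{E1}--\ref{E3} the center is $0$ and $\cR$ is radial, so only $\lambda_0$ matters. Small constants $\delta,\eta$ are fixed first, and $o(1)$ refers to $\e\to0$.

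\begin{proposition}\label{E1}
Let $k\ge0$ be even with $k>n-4\sigma$. For some $\delta>0$, there are solutions \eqref{form} with $a=\delta|x|^k$.
\end{proposition}

\begin{proof}
Let $\delta=\eta^2$ and $\tau=t\e^\gamma$ with $|t|\le\eta$. Then $|\tau|\le W/4$ in $B_4$. Take
\[
\cR=\chi\,[a(s-\tau)+(s-\tau)^p-s^p],\qquad b=C(a+\eta\e^\gamma W^{p-2})\one_{B_4}.
\]
In $B_4$ we have $\e^\gamma W^{p-2}\le CW^{p-1}$, and $\|I(W^{p-1})\|_\infty$ is finite and independent of $\e$. So $\beta\le C\eta$. Since $k>n-4\sigma$, we have $\int_{B_4}|x|^kW^2\le C\e^{2\gamma}$. Therefore $E\le C\eta^2\e^{2\gamma}$. Also $\int_{B_4}W^{p-1}\le C$ by \eqref{mom}. Taylor's formula, \eqref{mom} and \eqref{lam} now give
\[
c_0\lambda_0=-\e^{2\gamma}\big(\gamma Mt+O(\eta^2)+o(1)\big).
\]
For small $\eta$ this has opposite signs at $t=\pm\eta$, so it vanishes for some $t$. Put $u=w-\tau$ and $f=\chi(au+u^p)+(1-\chi)w^p$.
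\end{proof}

\begin{proposition}\label{E2}
Let $m_*<\infty$ and $k=4m_*$. There are solutions \eqref{form} with $\tau=0$ and potentials $a_\e\ge0$ tending to $\delta e^{-|x|^2}|x|^k$ in $C^\infty(\overline B_3)$.
\end{proposition}

\begin{proof}
Take $q$ from Lemma \ref{alg}(ii) and put $\psi=\chi e^{-|x|^2}$. For $0\le t\le1$, let
\[
P_t(y)=(1-t)q(|y|^2)^2+t|y|^k,\qquad a=\delta\psi(x)\e^kP_t(x/\e).
\]
As $q$ is monic, $a\to\delta\psi|x|^k$ smoothly, uniformly in $t$. Take $\cR=as$ and $b=2a$, so $\beta\le C\delta$. Then
\[
\int aWZ_0=\delta\e^{k+2\sigma}\int\psi(\e y)P_t\,U\,\cD U\,dy.
\]
At $t=1$ the last integral tends to $\cL(|y|^k)=(\sigma+k/2)\int|y|^kU^2>0$, while $E\le C\delta^2\e^{k+2\sigma}$. So $\lambda_0>0$ for small $\delta$.

Now let $t=0$, and write $\psi(\e)$ for the value of $\psi$ on $\partial B_\e$. The functions $\psi(\e y)-\psi(\e)$ and $\cD U(y)$ have opposite signs. Since $\cL(P_0)\le0$,
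\[
\int\psi(\e y)P_0U\cD U\le-\int|\psi(\e y)-\psi(\e)|\,P_0U|\cD U|\le-cY,
\]
where
\[
Y=\int\min\{1,\e(1+|y|)\}^2(1+|y|)^kU^2\,dy.
\]
For the last inequality, keep only the region outside a fixed ball that contains $B_2$ and the zeros of $P_0$.

On the other hand, $bW\le C\delta\e^\gamma(\e+|x|)^{2-2\gamma}$, and $2\sigma<2\gamma-2<n$. Hence $I(bW)\le C\delta(\e+|x|)^{2+2\sigma}W$. Combined with $I(bW)\le C\delta W$, this gives $E\le C\delta^2\e^{k+2\sigma}Y$. So $\lambda_0<0$ for small $\delta$. Choose $t$ with $\lambda_0=0$ and put $u=w$.
\end{proof}

\begin{proposition}\label{E3}
The conclusion of Theorem \ref{T4}(ii) holds.
\end{proposition}

\begin{proof}
Let $a=\eta^2|x|^k$ and
\[
r=\e^{\gamma/(2\gamma+2)},\qquad\Theta=\e^\gamma r^2=(\e/r)^{2\gamma},\qquad\tau=tr^2,\quad|t|\le\eta.
\]
Let $J$ be the right inverse of $(-\Delta)^\sigma$ on radial functions obtained by integrating from the origin. It satisfies $|J\phi|\le C|x|^2\|\phi\|_{L^\infty(B_4)}$ in $B_4$. For small $\eta$, the contraction principle gives a radial $H$, continuous in $t$, with
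\[
H=\eta|x|^2-\tau+J(aH+H_+^p),\qquad \big|H+\tau-\eta|x|^2\big|\le\tfrac12\eta|x|^2\quad\text{in }B_4.
\]
As $\sigma\ge2$, we have $(-\Delta)^\sigma H=aH+H_+^p$. In $B_{2r}$ we have $|H|\le C\eta r^2\le C\eta W$. In $B_4\setminus B_{2r}$ we have $0<H\le C\eta$. Take
\[
\cR=\chi\,[as+(s+H)^p-s^p-H_+^p],
\]
\[
b=Ca\one_{B_4}+CW^{p-2}|H|\one_{B_{2r}}+C(W^{p-1}+\eta^{p-1})\one_{B_4\setminus B_{2r}}.
\]
Since $r/\e\to\infty$, we get $\beta\le C(\eta+\eta^{p-1})+o(1)$.

The hypothesis on $k$ says that $k+2\sigma\ge\gamma+1$, and $\Theta=\e^{\gamma+\gamma/(\gamma+1)}$. So
\[
\int_{B_4}aW^2\le C(\e^{k+2\sigma}+\e^{2\gamma})\log(1/\e)=o(\Theta).
\]
Direct estimates also give
\[
\int_{B_4\setminus B_{2r}}(W^{p+1}+W^2)=o(\Theta),\qquad\int_{B_{2r}}|x|^2W^p=o(\Theta),\qquad\int_{B_{2r}}|H|W^p\le C\eta\Theta.
\]
In $B_{2r}$,
\[
\cR(\cdot,W)=aW+pW^{p-1}H+O\big((\eta+\eta^{p-1})W^{p-1}|H|\big),\qquad H=-\tau+O(|x|^2).
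\]
By \eqref{mom}, \eqref{lam} and $E\le C\beta\int bW^2$,
\[
c_0\lambda_0=-\Theta\big(\gamma Mt+O(\eta^2+\eta^p)+o(1)\big).
\]
So $\lambda_0=0$ for some $t$. Then $u=w+H\ge W/4$ solves \eqref{pde} in distributions. It is continuous and positive, hence smooth.
\end{proof}

Write $x=(x',x_n)$.

\begin{proposition}\label{E4}
Let $q$ be monic of degree $m\ge1$, with $k=4m<n-4\sigma$. Suppose that either
\[
\text{\rm(A)}\quad\cL(q(|y|^2)^2)<0,\qquad\text{or}\qquad\text{\rm(B)}\quad\cL(q(|y'|^2)^2)<0.
\]
Then a single smooth $a\ge0$ admits solutions \eqref{form} with $\tau=0$. Its zero at $0$ has order exactly $k+2$ in case (A), and exactly $k$ in case (B).
\end{proposition}

\begin{proof}
Let $P=q(|y|^2)^2$ in case (A). Let $P=q(|y'|^2)^2+\eta y_n^2$ in case (B), with $\eta>0$ so small that $\cL(P)<0$. Put
\[
F(\xi,t)=\int PU_{\xi,t}^2=t^{2\sigma}\int P(\xi+ty)U(y)^2\,dy>0.
\]
The function $F(0,t)$ is $t^{2\sigma}$ times a polynomial with positive leading coefficient, and $\partial_tF(0,1)=2\cL(P)<0$. So $\partial_tF(0,\cdot)$ changes sign from negative to positive at some $t_0>1$. Differentiating $U_{\xi,t}^2$ gives
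\[
t^2(\partial_t^2+\Delta_\xi)F-(n-1)t\,\partial_tF=-4\gamma\sigma F.
\]
Hence $\Delta_\xi F(0,t_0)<0$.

In case (A), $F$ is radial in $\xi$, so its Hessian in $\xi$ at $(0,t_0)$ is a negative multiple of the identity. In case (B), $F=G(|\xi'|^2,t)+c\eta t^{2\sigma}\xi_n^2$ with $c>0$, so the same is true of the Hessian in $\xi'$. In both cases we obtain a box $\Omega$ around $(0,t_0)$ such that each partial derivative of $F$ has strict and opposite signs on the corresponding pair of faces. (Choose the side in $t$ first, and then much shorter sides in $\xi$.)

For $j\ge1$, put
\[
z_j=2^{-j}e_n,\quad\e_j=e^{-j^2},\quad\chi_j=\chi(2^{j+4}(\cdot-z_j)),\quad P_j=\e_j^kP((\cdot-z_j)/\e_j).
\]
The $\chi_j$ have disjoint supports. Define
\begin{align*}
\text{(A)}\quad a&=\delta\chi\Big(|x'|^{k+2}+\sum_j\chi_j\e_j^\vartheta P_j\Big),&&0<\vartheta<\min\{2,n-4\sigma-k\},\\
\text{(B)}\quad a&=\delta\chi\Big(|x'|^k+\sum_j\chi_j(P_j-|x'|^k)\Big),&&\vartheta=0.
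\end{align*}
In case (B), the coefficients of $P_j-|x'|^k$ are $O(\e_j^2)$. So both series are smooth and flat at $0$. Thus $a$ is smooth and nonnegative, and its zero at $0$ has the stated order.

Use Lemma \ref{red} with $\cR=as$, $b=2a$, and $W=U_{z_j+\e_j\xi,\,\e_jt}$ for $(\xi,t)\in\Omega$. The region where $\chi_j\ne1$ contributes $O(2^{4\gamma j}\e_j^{2\gamma})$ to $\int aW^2$. In case (A), the term $|x'|^{k+2}$ contributes $O((\e_j^{k+2+2\sigma}+\e_j^{2\gamma})|\log\e_j|)$. Both are $o(\e_j^{k+2\sigma+\vartheta})$. Therefore, uniformly on $\Omega$ and with $\partial_0=\partial_t$,
\[
c_0\lambda_l=\tfrac12\delta\,\e_j^{k+2\sigma+\vartheta}\big(t\,\partial_lF(\xi,t)+O(\delta)+o(1)\big),\qquad0\le l\le n.
\]
Fix $\delta$ small. For all large $j$, the Poincar\'e-Miranda theorem gives a point of $\Omega$ at which $\lambda=0$. Put $u=w$.
\end{proof}

\section{Proof of the main theorems}

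Let $(u_i,a_i)$ be $A$-admissible in $B=B_\rho(\bar x)$. We consider two situations.
\begin{itemize}
\item[(N)] For some $0\le k\le\kappa$, the $a_i$ are bounded in $C^{k+1}(B)$ and $\sum_{j\le k}|\nabla^ja_i|\ge\theta>0$ in $B$.
\item[(S)] $m_*=\infty$ and the $a_i$ are bounded in $C^K(B)$. In this case put $k=\kappa$.
\end{itemize}
Suppose Lemma \ref{bub} has produced $x_i$, $\e_i\to0$ and $L_i\le C/\e_i$. Let $\tilde a_i=\e_i^{2\sigma}a_i(x_i+\e_i\cdot)$ and $\omega_i=\sup_{B_2}\tilde a_i$. We check that Proposition \ref{main} applies along a subsequence.

If $k\ge0$, then $\tilde a_i$ differs from its Taylor polynomial of degree $k$ by $O(\e_i^{2\sigma+k+1})$ on compact sets. By equivalence of norms on polynomials,
\begin{equation}\label{tay}
\sum_{j=0}^k\e_i^{2\sigma+j}|\nabla^ja_i(x_i)|\le C(\omega_i+\e_i^{2\sigma+k+1}).
\end{equation}
If $\omega_i/\e_i^{2\sigma+k+1}\to\infty$, a subsequence of $\tilde a_i/\omega_i$ tends to a nonzero polynomial $P\ge0$ of degree at most $k$. Then (b) holds by Lemma \ref{alg}. Under (N) this is always the case, since \eqref{tay} gives
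\begin{equation}\label{low}
\omega_i\ge c\,\e_i^{2\sigma+k}.
\end{equation}
Under (S) with $n<4\sigma$, (a) holds because $\omega_i\le C\e_i^{2\sigma}$. Under (S) with $n\ge4\sigma$, either (a) holds, or $\omega_i\ge c\e_i^{2\gamma}$ along a subsequence. In the latter case (b) holds, because $2\sigma+\kappa+1>2\gamma$.

\begin{proposition}\label{sel}
Assume (N) or (S), and let $\bar x$ be a blow up point. Along a subsequence,
\begin{equation}\label{har}
\sup_{B_{\rho/2}(\bar x)}u_i\cdot\inf_Bu_i\le C,
\end{equation}
and there are $x_i\to\bar x$ and $\e_i\to0$ such that the rescaled pairs satisfy the hypotheses of Proposition \ref{main} with $L_i=\rho/(8\e_i)$.
\end{proposition}

\begin{proof}
Let $d(x)=3\rho/4-|x-\bar x|$, and let $z_i$ maximize $d^{2\gamma}u_i$ over $\{d\ge0\}$. Then $d(z_i)^\gamma u_i(z_i)\to\infty$, and $u_i\le2^{2\gamma}u_i(z_i)$ in $B_{d(z_i)/2}(z_i)$. Lemma \ref{bub} and Proposition \ref{main}(i) give
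\[
d(z_i)^{2\gamma}u_i(z_i)\inf_Bu_i\le C.
\]
This implies \eqref{har}.

Take $y_i\to\bar x$ with $u_i(y_i)\to\infty$, and put $t_i=u_i(y_i)^{-1/(2\gamma)}$. Let $z_i'$ maximize $(t_i-|x-y_i|)^\gamma u_i(x)$ over $\overline B_{t_i}(y_i)$. Then $z_i'\to\bar x$, and Lemma \ref{bub} applies on the ball about $z_i'$ of radius $(t_i-|z_i'-y_i|)/2$. Together with \eqref{mass}, it gives $\inf_Bu_i\ge c/u_i(z_i')$. By \eqref{har}, $u_i\le Cu_i(z_i')$ in $B_{\rho/2}(\bar x)$. Now apply Lemma \ref{bub} again, in $B_{\rho/4}(z_i')$.
\end{proof}

\begin{proposition}\label{nob}
Under (N), $\bar x$ is not a blow up point.
\end{proposition}

\begin{proof}
Otherwise Propositions \ref{sel} and \ref{main}(ii) give $\omega_i\le C\e_i^{n-2\sigma}$. By \eqref{low}, this forces $k=n-4\sigma$ and $\omega_i\simeq\e_i^{2\sigma+k}$. Then \eqref{tay} gives $\nabla^ja_i(x_i)\to0$ for $j<k$, so $|\nabla^ka_i(x_i)|\ge\theta/2$. Hence $\deg P=n-4\sigma$ and $\cL(P)=\infty$. Proposition \ref{main}(ii) now gives $\omega_i=o(\e_i^{n-2\sigma})$, a contradiction.
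\end{proof}

If one of the bounds in Theorems \ref{T1} and \ref{T2} fails, interior estimates yield a sequence $(u_i,a_i)$, with uniform data, that has a blow up point $\bar x\in\overline B_1$. When \eqref{nd} is assumed, it persists with $\theta/2$ in a fixed ball about $\bar x$.

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from Proposition \ref{nob}. If $\sup_{B_1}u_i\cdot\inf_{B_{3/2}}u_i\to\infty$, choose $\bar x$ to be a limit of maximum points of $u_i$ on $\overline B_1$. Then \eqref{har} gives a contradiction.

Finally, suppose that $m_*=\infty$, $h_i\ge0$ and $\int_{B_3}a_i\ge\theta$. Take $x_i,\e_i$ from Proposition \ref{sel}, with $f_i=(a_iu_i+u_i^p)\one_{B_3}$. Then $u_i\ge If_i\ge c\e_i^\gamma$ in $B_3$. Since $\e_is_i\to0$, the left side in Proposition \ref{main}(iii), for the rescaled functions, is at least
\[
c\,\e_i^\gamma\int_{B_3\setminus B_{\e_is_i}(x_i)}a_iu_i\ge c\,\theta\,\e_i^{2\gamma}.
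\]
As $L_i\simeq1/\e_i$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In case (i), Lemma \ref{rep} with $\Lambda=0$ shows that the pairs are uniformly admissible in a fixed ball about $\bar x$. So Proposition \ref{nob} applies.

In case (ii) we may assume $\sigma\ge2$. Then $n\ge6\sigma-1$, so $\gamma>1$. Choose $\rho$ so that the conditions on $a_i$ in (N) hold in $B_{2\rho}(\bar x)\subset B_2$. Let $d(x)=\rho-|x-\bar x|$, and let $z_i$ maximize $d^{2\gamma+2}u_i$ over $\{d\ge0\}$. Put
\[
M_i=u_i(z_i),\qquad\rho_i=\eta M_i^{-1/(2\gamma+2)},
\]
with $\eta>0$ to be fixed. Then $M_i^{-1/\gamma}=o(\rho_i)$ and $\rho_i=o(d(z_i))$. So $u_i\le2M_i$ in $B_{5\rho_i}(z_i)$ for large $i$.

The interior gradient estimate for $(-\Delta)^\sigma$ at scale $M_i^{-1/\gamma}$ shows that $u_i\ge M_i/2$ in a ball about $z_i$ of comparable radius. Thus $\int_{B_{\rho_i}(z_i)}u_i^p\ge c_1/M_i$, with $c_1$ independent of $\eta$. By Lemmas \ref{rep} and \ref{semi},
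\[
c_1\eta^{-2\gamma-2}\rho_i^2=c_1M_i^{-1}\rho_i^{-2\gamma}\le C\Big(\inf_{B_{\rho_i}(z_i)}u_i+\Lambda\rho_i^2\Big).
\]
For small $\eta$ this gives $\rho_i^2\le\inf_{B_{\rho_i}(z_i)}u_i$. By Lemma \ref{rep}, the pairs are uniformly admissible in $B_{\rho_i}(z_i)$. Lemma \ref{bub}, Proposition \ref{main}(ii) and \eqref{low} now give
\[
c\,\e_i^{2\sigma+k}\le\omega_i\le C(\e_i/\rho_i)^{2\gamma}\le C\e_i^{\gamma+\gamma/(\gamma+1)}.
\]
This is impossible, because $2\sigma+k\le\gamma+\frac12<\gamma+\frac\gamma{\gamma+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\nabla^ja(\bar x)\ne0$ for some $j\le\kappa$, then (N) holds near $\bar x$ for large $i$, contrary to Proposition \ref{nob}. If $m_*=\infty$, Propositions \ref{sel} and \ref{main}(ii) give $\omega_i\le C\e_i^{n-2\sigma}$ with $u_i(x_i)\simeq\e_i^{-\gamma}$. The rates follow from \eqref{tay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
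Solutions of the form \eqref{form} blow up at $0$. They satisfy \eqref{ie} with $h=I(f\one_{B_3^c})-\tau$ and a fixed $A$, because $\|h\|_{C^2(B_2)}\le C\e^\gamma\le C\inf_{B_2}u$. If $\tau=0$, then $h>0$. For integer $\sigma$ they solve \eqref{pde}. For $1\le j\le\sigma-1$, the function $(-\Delta)^ju$ is a Riesz potential of $f$, hence positive. So (i) follows from Proposition \ref{E1} when $m_*=\infty$, and from Proposition \ref{E2} when $m_*<\infty$. Part (ii) is Proposition \ref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The first assertion is Proposition \ref{E4}(A) together with Lemma \ref{alg}(ii). For the second we verify (B) with $m=m_*$. Let $\nu_j=\int|y'|^{2j}U^2$. Integration by parts and polar coordinates give, whenever the integrals converge,
\[
\cL(|y'|^{2j})=(\sigma+j)\nu_j,\qquad\frac{\nu_{j+1}}{\nu_j}=\frac{n-1+2j}{n-4\sigma-2-2j}.
\]
If $n\ge n_1+1$, then $m_*=1$. The form $q\mapsto\cL(q(|y'|^2)^2)$ on polynomials of degree at most one has determinant
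\[
-\nu_0\nu_1\,\frac{(n-n_1-1)(n-2\sigma)+2(\sigma+1)(\sigma+2)}{(n-4\sigma-2)(n-4\sigma-4)}<0.
\]
It is positive on nonzero constants, so it is negative on some monic $q$ of degree one.

If $\sigma=1$ and $n=15,16,17$, then $m_*=2$. Take $q(s)=(s-3)(s-15)$. Then
\[
\cL(q(|y'|^2)^2)=5\nu_4-144\nu_3+1242\nu_2-3240\nu_1+2025\nu_0,
\]
which is less than $-15\nu_0$, $-64\nu_0$ and $-88\nu_0$, respectively.
\end{proof}

\end{document}
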